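\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\w{\mathcal W}
\def\Id{\mathrm{Id}}
\def\Hol{\mathrm{Hol}}
\def\Ci{C^\infty}

\begin{document}

\title{Rigidity of a strong foliation without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalinin and Sadovskaya on rigidity of the
strong stable foliation for perturbations of hyperbolic toral automorphisms. Its main
assertion is that if the conjugacy takes this foliation to a linear one with dense
leaves, then the weak stable component of the conjugacy is $\Ci$. In place of
non-stationary normal forms, we use one vector-valued eigenfunction at a fixed point,
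an estimate given by the chain rule, and convolution. We prove all implications of
the theorem, including the one previously quoted from Gogolev and Shi.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns perturbations of a hyperbolic automorphism $L$ of $\T^d$ whose
conjugacy to $L$ respects a strong stable foliation. We give an elementary proof of
the rigidity theorem obtained for them by Kalinin and Sadovskaya \cite{KS}.

Fix an $L$-invariant splitting
$$
\R^d=E^u\oplus E^s=E^u\oplus E^{ss}\oplus E^{ws},
$$
where $E^u$ and $E^s$ are the unstable and stable spaces, and every eigenvalue on
$E^{ss}$ has smaller modulus than every eigenvalue on $E^{ws}$. For $*=u,s,ss,ws$ we
write $x^*$ for the $E^*$ component of a vector $x$, and $W^*$ for the linear foliation
parallel to $E^*$. Grouping the eigenvalues on $E^{ws}$ by modulus gives the Lyapunov
spaces $E^1,\dots,E^\ell$ and the Lyapunov subfoliations $W^1,\dots,W^\ell$ of $W^{ws}$.

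A $\Ci$ diffeomorphism $f$ that is $C^1$ close to $L$ has invariant bundles $\E^*$
close to $E^*$, tangent to invariant foliations $\w^*$. There is also a homeomorphism
$h$ with $h\circ f=L\circ h$. We denote by $h^{ws}$ the $E^{ws}$ component of a lift of
$h$ to $\R^d$. Locally on $\T^d$ it is defined up to a constant.

As in \cite{KS}, leaves, or maps along leaves, are called \emph{uniformly} $C^q$ if they
are $C^q$ and vary continuously with the base point in the $C^{\lfloor q\rfloor}$
topology, with a uniform H\"older bound on the top derivative when $q$ is not an
integer. The foliations $\w^u$ and $\w^{ss}$ are \emph{jointly integrable} if both
subfoliate a continuous foliation $\w^{u+ss}$ of dimension $\dim E^u+\dim E^{ss}$.

\begin{theorem}[Strong foliation rigidity, {\cite[Theorem 1.1]{KS}}]\label{main}
Suppose that $L$ is a hyperbolic automorphism of $\,\T^d$ and that the leaves of
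$W^{ss}$ are dense. For a $\Ci$ diffeomorphism $f$ sufficiently $C^1$ close to $L$
and a conjugacy $h$ between them, consider the following properties.
\begin{itemize}
\item[(1)] $h(\w^{ss})=W^{ss}$.
\item[(2)] The foliations $\w^u$ and $\w^{ss}$ are jointly integrable.
\item[(3)] They are jointly integrable, and a $\Ci$ diffeomorphism of $\,\T^d$ takes
$\w^{u+ss}$ to $W^u\oplus W^{ss}$.
\item[(4)] The restrictions of $h$ to the leaves of $\w^{ws}$ are $C^1$
diffeomorphisms, and their derivative $\E^{ws}_x\to\R^d$ is H\"older in $x\in\T^d$.
\item[(5)] The component $h^{ws}$ is $\Ci$ on $\T^d$, and $h$ is a uniformly $C^q$
diffeomorphism along $\w^{ws}$ whenever $\w^{ws}$ has uniformly $C^q$ leaves.
\end{itemize}
Then
$$(1)\iff(2)\iff(3)\implies(5)\implies(4).$$
If each of $W^1,\dots,W^\ell$ also has dense leaves, then all five are equivalent.
\end{theorem}

The equivalence of (1) and (2) is due to Gogolev and Shi \cite{GS}, who also related
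these properties to (4) for irreducible $L$ with Lyapunov spaces of dimension at most
two. The central contribution of \cite{KS} is $(1)\implies(5)$, and we know of no other
proof of it. That proof starts from non-stationary normal forms for contractions with
narrow spectrum and extends them to weak leaves of low regularity. It then shows that
strong holonomies are sub-resonance polynomials in these coordinates
\cite[Theorems 4.3 and 4.4]{KS}. Density of strong leaves turns limits of holonomies
into a continuous homomorphism of Lie groups, which must be smooth.

We keep the idea that dense strong leaves produce translations, but use none of this
machinery. Besides calculus, we rely only on the standard properties of the invariant
foliations and on Journ\'e's lemma, which are stated in Section \ref{prelim} and are
also used in \cite{KS}. The other theorems of \cite{KS} are not treated here.

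\vskip.2cm
\noindent{\bf Eigenfunctions and convolution.}
On the stable leaf of a fixed point there is a smooth map $\Phi$ with
$\Phi\circ f=Q\Phi$ for some matrix $Q$, which is constant on strong leaves and locally
separates them. Under (1) we can write $\Phi=U\circ h^{ws}$ with $U$ continuous. So
$\Phi$ is bounded near the whole strong leaf of the fixed point, and the equation for
$\Phi$ converts this into bounds on all derivatives. As this leaf is dense, small
translates of $U$ also become smooth when composed with $h^{ws}$. Hence so do the
convolutions of $U$ with test functions. These convolutions are themselves smooth and
provide coordinates on $E^{ws}$, so $h^{ws}$ is smooth along stable leaves.

The separate ingredients have precedents. We construct $\Phi$ by Sternberg's method
\cite{S}; see \cite{KR} for general results on such eigenfunctions. Lemma \ref{est} is
an inequality of Lasota--Yorke type. The principle that a continuous eigenfunction which
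is smooth on one leaf is smooth on the leaves in its closure was proved for flows by
Lefeuvre and Potrie \cite{LP}, using pseudodifferential calculus. Step 1 of Proposition
\ref{key} is an elementary argument of the same kind. Smoothing by averaging over
translations goes back at least to Bochner and Montgomery \cite{BM}, and collecting
functions until their differentials span is the matching functions technique of Gogolev
and Rodriguez Hertz \cite{GRH}. The new point is that, applied to $U$, these tools make
any description of the holonomies unnecessary.

We deduce (3) and (4) from smoothness of $h^{ws}$ as in \cite{KS}. Our proof of
$(2)\implies(1)$ is a version of the translation invariance argument of \cite{GS}. For
$(4)\implies(1)$ we use the estimate of holonomy derivatives from \cite{GKS,KS}, but
apply it to all diagonal blocks at once. This removes the induction over Lyapunov
foliations and lets the two converses share their last step.

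\vskip.2cm
\noindent{\bf Structure of the paper.}
Section \ref{prelim} fixes notation and lists the background facts. In Section
\ref{eigen} we prove that (1) makes $h^{ws}$ a smooth submersion. Section \ref{proof}
completes the proof of Theorem \ref{main}.

\section{Preliminaries on invariant foliations}\label{prelim}

Two conjugacies differ by an affine automorphism commuting with $L$. Its linear part
preserves all Lyapunov spaces, so (1)--(5) do not depend on the choice of $h$. We take
$h$ close to the identity and lift everything to $\R^d$, so that $h\circ f=L\circ h$ and
the maps $f-L$ and $h-\Id$ are $\Z^d$-periodic. Put
$$
A=L|_{E^{ws}},\qquad H=h^{ws}:\R^d\to E^{ws},\qquad p=h^{-1}(0).
$$
Then $H\circ f=AH$ and $f(p)=p$. Choose a Euclidean norm and $0<\mu<\nu<\lambda<1$ with
$$
\|L|_{E^{ss}}\|<\mu,\qquad \|A^{-1}\|<\nu^{-1},\qquad \|L|_{E^s}\|<\lambda .
$$

\subsection{Standard facts}
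The following hold for every $\Ci$ diffeomorphism $f$ sufficiently $C^1$ close to $L$;
see \cite{HPS,G} and \cite[Section 1]{KS}.

\begin{itemize}
\item[(F1)] The bundles $\E^*$ are H\"older continuous and $C^0$ close to $E^*$. In
particular, $\|Df|_{\E^{ss}}\|<\mu$ and $\|(Df|_{\E^{ws}})^{-1}\|<\nu^{-1}$, and each
leaf of $\w^*$ is the graph of a map on $E^*$ with small derivative. Hence a strong
leaf and a weak leaf in the same stable leaf meet at exactly one point, which depends
continuously on the leaves.

\item[(F2)] The leaves of $\w^s$ and $\w^u$ are uniformly $\Ci$, and those of $\w^{ws}$
are uniformly $C^q$ for some $q>1$. Also, $h(\w^*)=W^*$ for $*=s,u,ws$.

\item[(F3)] $\w^{ss}$ is a uniformly $\Ci$ subfoliation of the stable leaves. In
particular, a ball of fixed radius around $x$ in $\w^s(x)$ carries a submersion $\pi$
to $E^{ws}$ whose fibers are local strong leaves, with $\|\pi\|_{C^2}$ and
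$\|(D\pi|_{\E^{ws}})^{-1}\|$ bounded independently of $x$. For any $y\in\w^{ss}(x)$ the
holonomy $\Hol_{x,y}:\w^{ws}(x)\to\w^{ws}(y)$ along $\w^{ss}$ is a $C^1$ diffeomorphism.
\end{itemize}

We will use Journ\'e's lemma \cite{J} in the following form: \emph{a function which is
uniformly $\Ci$ along two transverse continuous foliations of complementary dimensions
with uniformly $\Ci$ leaves is $\Ci$.}

\subsection{Charts on stable leaves}
Let $\iota_x:E^s\to\w^s(x)$ be the inverse of the projection $y\mapsto(y-x)^s$. These
charts differ by translations:
\begin{equation}\label{charts}
\iota_y(t)=\iota_x\big(t+(y-x)^s\big)\quad\text{for }y\in\w^s(x).
\end{equation}
Let $B$ be the closed unit ball in $E^s$, and let
$f_x=\iota_{fx}^{-1}\circ f\circ\iota_x$. Then $f_x(0)=0$, and $\|Df_x\|\le\lambda$ since
$Df_x$ is close to $L|_{E^s}$. Thus $f_x(B)\subset B$. By (F2), each derivative of $f_x$
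is bounded on $B$ uniformly in $x$.

For a smooth map $u$ on $B$ put $|u|_j=\sup_B\|D^ju\|$. We recall the interpolation
inequality: for $0<j<N$ and $\varepsilon>0$,
\begin{equation}\label{interp}
|u|_j\le\varepsilon|u|_N+C(\varepsilon,N)\,|u|_0 .
\end{equation}
A family of maps is \emph{bounded in} $\Ci(B)$ if each seminorm $|\cdot|_j$ is bounded on
it. By \eqref{interp} it suffices to check this for $j=0$ and for all large $j$. By the
Arzel\`a--Ascoli theorem, the $C^0$ closure of such a family is again bounded in
$\Ci(B)$, and on this closure the $C^0$ and $\Ci$ topologies agree.

\section{Eigenfunctions on stable leaves}\label{eigen}

\subsection{Two lemmas}
The results of this subsection do not assume (1).

\begin{lemma}[A priori estimate]\label{est}
Let $Q\in GL(m,\R)$. For every sufficiently large $N$ there is $C_N$ such that
$$
|Q^{-1}u\circ f_x|_N\le\tfrac12|u|_N+C_N|u|_0
\quad\text{for all $x\in\R^d$ and $u\in\Ci(B,\R^m)$.}
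$$
\end{lemma}

\begin{proof}
By the chain rule, $|u\circ f_x|_N\le\lambda^N|u|_N+C\sum_{0<j<N}|u|_j$, where $C$
depends on $N$ but not on $x$ or $u$. Take $N$ with $\|Q^{-1}\|\lambda^N\le\frac14$ and
apply \eqref{interp} to the sum.
\end{proof}

\begin{lemma}[An eigenfunction at the fixed point]\label{Phi}
There are a matrix $Q\in GL(m,\R)$ and a $\Ci$ map $\Phi:\w^s(p)\to\R^m$ such that
$\Phi\circ f=Q\Phi$, the map $\Phi$ is constant on strong leaves, and $D_p\Phi$ is
injective on $\E^{ws}_p$.
\end{lemma}

\begin{proof}
We identify $\w^s(p)$ with $E^s$ by $\iota_p$, so that $f$ becomes $g=f_p$. Fix $M\ge1$
with $\lambda^{M+1}<\nu$. Let $J$ be the space of real polynomials on $E^s$ of degree at
most $M$. Define a linear map $T:J\to J$ by letting $T\theta$ be the Taylor polynomial of
$\theta\circ g$ at $0$ of degree $M$. Let $J^+\subset J$ be the spectral subspace of $T$
for the eigenvalues of modulus greater than $\nu$. Let $P:E^s\to\R^m$ be a map whose
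components form a basis of $J^+$. Then for some invertible matrix $Q$,
\begin{equation}\label{approx}
P(g(t))=QP(t)+O(|t|^{M+1})\quad\text{and}\quad\|Q^{-n}\|\le C\nu^{-n}\ \text{ for }n\ge0.
\end{equation}
The map $\theta\mapsto D_0\theta$ takes $J$ onto $(E^s)^*$ and intertwines $T$ with the
adjoint of $D_0g$. So it takes $J^+$ onto the corresponding spectral subspace of the
adjoint, which by (F1) is the annihilator of $\E^{ss}_p$. Hence $\ker D_0P=\E_p^{ss}$.

Put $\Phi_n=Q^{-n}P\circ g^n$. Since $|g^n(t)|\le\lambda^n|t|$, \eqref{approx} gives
$$
\Phi_{n+1}-\Phi_n=Q^{-n-1}(P\circ g-QP)\circ g^n=O\big((\lambda^{M+1}/\nu)^n\big)
$$
uniformly on compact sets. Thus $\Phi_n$ converges to a map $\Phi$ with
$\Phi\circ g=Q\Phi$. As $\Phi_{n+1}=Q^{-1}\Phi_n\circ g$, Lemma \ref{est} yields
$$
|\Phi_{n+1}|_N\le\tfrac12|\Phi_n|_N+C_N\sup\nolimits_k|\Phi_k|_0
$$
for all large $N$. So $\{\Phi_n\}$ is bounded in $\Ci(B)$ and converges there. The
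identity $\Phi=Q^{-n}\Phi\circ g^n$ then shows that $\Phi$ is smooth on all of $E^s$. By
\eqref{approx} we have $D_0\Phi_n=D_0P$ for all $n$, and hence $\ker D_0\Phi=\E^{ss}_p$.

Finally, if $y$ and $z$ lie in one strong leaf, then $g^ny$ and $g^nz$ tend to $0$ and
are $O(\mu^n)$ apart. Therefore
$$
\Phi(y)-\Phi(z)=Q^{-n}\big(\Phi(g^ny)-\Phi(g^nz)\big)=O\big((\mu/\nu)^n\big),
$$
and so $\Phi(y)=\Phi(z)$.
\end{proof}

\subsection{Smoothness of the weak component}

\begin{proposition}[Smooth submersion]\label{key}
If $W^{ss}$ has dense leaves and $h(\w^{ss})=W^{ss}$, then $H$ is $\Ci$, and
$DH:\E^{ws}_x\to E^{ws}$ is invertible for every $x$.
\end{proposition}

\begin{proof}
By the assumptions, $H$ is constant on the leaves of $\w^{ss}$, and each of these leaves
is dense modulo $\Z^d$. Take $\Phi$ and $Q$ from Lemma \ref{Phi}. Since
$h^{-1}(E^{ws})=\w^{ws}(p)$, we can define
$$
U=\Phi\circ h^{-1}:E^{ws}\to\R^m.
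$$
This map is continuous, is injective near $0$, and satisfies $U\circ A=QU$. For
$y\in\w^s(p)$ we have $h(y)-H(y)\in E^{ss}$, so $y$ and $h^{-1}(H(y))$ lie in one strong
leaf. Hence
\begin{equation}\label{factor}
\Phi=U\circ H\quad\text{on }\w^s(p).
\end{equation}
For $x\in\R^d$ and $t\in B$ put
$$
H_x(t)=H(\iota_x(t))-H(x)\quad\text{and}\quad u_x=U\circ H_x.
$$
Both are continuous in $(x,t)$ and $\Z^d$-periodic in $x$, so $K=\sup_x|u_x|_0$ is
finite. From $H_{fx}\circ f_x=AH_x$ we obtain
\begin{equation}\label{ux}
u_x=Q^{-1}u_{fx}\circ f_x .
\end{equation}

\vskip.1cm
\noindent{\bf Step 1.} \emph{The family $\{u_x:x\in\R^d\}$ is bounded in $\Ci(B)$.}

First let $x\in\w^{ss}(p)$. Then $H(x)=0$, so $u_x=\Phi\circ\iota_x$ by \eqref{factor}.
The same is true for the points $f^nx$, which converge to $p$. By \eqref{charts}, the
maps $u_{f^nx}$ are therefore smooth and $|u_{f^nx}|_N$ is bounded in $n\ge0$. For large
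$N$, applying Lemma \ref{est} to \eqref{ux} $n$ times gives
$$
|u_x|_N\le2^{-n}|u_{f^nx}|_N+2C_NK .
$$
Letting $n\to\infty$ we get $|u_x|_N\le2C_NK$, a bound independent of $x\in\w^{ss}(p)$.
Since $\w^{ss}(p)+\Z^d$ is dense in $\R^d$, every $u_x$ is a $C^0$ limit of maps
satisfying these bounds, and the claim follows.

\vskip.1cm
\noindent{\bf Step 2.} \emph{For some $r>0$, the family $\{H_x:x\in\R^d\}$ is bounded in
$\Ci(rB)$.}

Let $\Omega\subset E^{ws}$ be a small open ball centered at $0$, on which $U$ is
injective. For $x\in\R^d$ and $v\in\Omega$ put $y=h^{-1}(h(x)+v)\in\w^s(x)$. As $h^{-1}$
is uniformly continuous, we can choose $\Omega$ so that always $(y-x)^s\in\frac12B$.
Since $H(y)=H(x)+v$, \eqref{charts} gives
$$
U(H_x(t)-v)=u_y\big(t-(y-x)^s\big)\quad\text{for }t\in\tfrac12B.
$$
By Step 1, these functions of $t$ are bounded in $\Ci(\frac12B)$, uniformly in $x$ and
$v$. Integrating against a scalar test function $\rho\in\Ci_c(\Omega)$, we see that the
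maps
\begin{equation}\label{conv}
(\rho*U)\circ H_x=\int\rho(v)\,U(H_x(\cdot)-v)\,dv,\quad x\in\R^d,
\end{equation}
are bounded in $\Ci(\frac12B)$.

Each convolution $\rho*U$ is a smooth map on $E^{ws}$. Suppose that a vector
$e\in E^{ws}$ lies in the kernel of $D_0(\rho*U)$ for every $\rho$, that is,
$$
\int\partial_e\rho(v)\,U(-v)\,dv=0\quad\text{for all }\rho\in\Ci_c(\Omega).
$$
Then $\partial_eU=0$ in $\Omega$ as a distribution, so the continuous map $U$ is constant
on segments in $\Omega$ parallel to $e$. Injectivity of $U$ forces $e=0$. As $E^{ws}$ is
finite-dimensional, we can thus choose $\rho_1,\dots,\rho_k$ so that
$$G=(\rho_1*U,\dots,\rho_k*U)$$
is an immersion at $0$. Let $\Gamma$ be a smooth map defined near $G(0)$ with
$\Gamma\circ G=\Id$ near $0$. Since $H_x(t)\to0$ as $t\to0$ uniformly in $x$, we have
$H_x=\Gamma\circ(G\circ H_x)$ on a ball $rB$ independent of $x$. The claim now follows
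from the bounds on \eqref{conv}.

\vskip.1cm
\noindent{\bf Step 3.} \emph{$H$ is $\Ci$, and $DH$ is invertible on $\E^{ws}$.}

The maps $H_x$ depend continuously on $x$ in $C^0$, and hence in $\Ci(rB)$ by Step 2. So
$H$ is uniformly $\Ci$ along $\w^s$. It is constant along $\w^u$ by (F2). By Journ\'e's
lemma, $H$ is $\Ci$.

Let $Z$ be the set of points $x$ where $DH|_{\E^{ws}_x}$ is not invertible. It is closed
and $\Z^d$-periodic. It is also a union of strong leaves, because $H\circ\Hol_{x,y}=H$
and $\Hol_{x,y}$ is a $C^1$ diffeomorphism. So $Z$ is either empty or all of $\R^d$. But
$H$ maps the $C^1$ manifold $\w^{ws}(p)$ onto $E^{ws}$, which has the same dimension. By
Sard's theorem this map has a regular point, and hence $Z$ is empty.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The implication $(3)\implies(2)$ is trivial. We first derive $(1)\implies(5)\implies(4)$
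and $(1)\implies(3)$. Then we prove $(2)\implies(1)$ and, under the additional density
assumption, $(4)\implies(1)$.

\subsection{Consequences of smoothness}
By (F2), $h$ maps $\w^{ws}(x)$ bijectively onto $h(x)+E^{ws}$, and so
\begin{equation}\label{weak}
h(y)=h(x)+H(y)-H(x)\quad\text{for }y\in\w^{ws}(x).
\end{equation}

\vskip.1cm
{\bf (1)$\implies$(5).} By Proposition \ref{key}, $H$ is $\Ci$ and $DH|_{\E^{ws}}$ is
invertible. The inverse is uniformly bounded by compactness of $\T^d$. If the weak leaves
are uniformly $C^q$, then \eqref{weak} and the inverse function theorem show that $h$ is
a uniformly $C^q$ diffeomorphism along them.

\vskip.1cm
{\bf (5)$\implies$(4).} By (F2) and (5), $h$ is a $C^1$ diffeomorphism along $\w^{ws}$.
By \eqref{weak} its derivative is $DH|_{\E^{ws}}$, which is H\"older because $H$ is
smooth and $\E^{ws}$ is H\"older.

\vskip.1cm
{\bf (1)$\implies$(3).} The foliation $h^{-1}(W^u\oplus W^{ss})$ is subfoliated by $\w^u$
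and $\w^{ss}$, which gives (2). Its leaves in $\R^d$ are the level sets of $H$. The map
$$
\tilde h(x)=x^u+x^{ss}+H(x)
$$
is $\Ci$ and $\tilde h-\Id$ is periodic. By Proposition \ref{key} we have
$\ker DH=\E^u\oplus\E^{ss}$, so by (F1)
$$
\ker D\tilde h=E^{ws}\cap(\E^u\oplus\E^{ss})=0 .
$$
Thus $\tilde h$ induces a smooth covering of $\T^d$ homotopic to the identity, which must
be a diffeomorphism. Since $\tilde h^{ws}=H$, it takes the level sets of $H$ to the leaves
of $W^u\oplus W^{ss}$.

\subsection{The two converses}
By (F1) and (F2), the image under $h$ of the strong leaf through $h^{-1}(a)$ meets each
plane $a+w+E^{ws}$, $w\in E^{ss}$, exactly once. So this image is a graph
$$
\{a+w+\sigma(a,w):w\in E^{ss}\},\quad\text{where }\sigma(a,w)\in E^{ws}.
$$
The map $\sigma$ is continuous and is $\Z^d$-periodic in $a$. The graphs are permuted by
$L$, and two of them that intersect coincide. Therefore
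\begin{align}
\sigma(La,Lw)&=A\,\sigma(a,w),\label{equiv}\\
\sigma(a,w+w')&=\sigma(a,w)+\sigma\big(a+w+\sigma(a,w),\,w'\big).\label{cocycle}
\end{align}

\begin{lemma}\label{const}
If $\sigma(a,w)$ does not depend on $a$, then (1) holds.
\end{lemma}

\begin{proof}
By \eqref{cocycle} the continuous map $\sigma:E^{ss}\to E^{ws}$ is additive, and hence
linear. By \eqref{equiv}, $\sigma(w)=A^{-n}\sigma(L^nw)=O((\mu/\nu)^n)$. So $\sigma=0$,
which is (1).
\end{proof}

{\bf (2)$\implies$(1).} Let $\Lambda$ be the leaf of $h(\w^{u+ss})$ through $a\in\R^d$.
As $h(\w^u)=W^u$, it contains
$$
\Sigma=\{a+e+w+\sigma(a,w):e\in E^u,\ w\in E^{ss}\}.
$$
This graph is closed in $\R^d$ and is a manifold of the same dimension as $\Lambda$. By
invariance of domain it is also open in $\Lambda$, so $\Sigma=\Lambda$. For $e\in E^u$
the leaf $\Lambda$ contains $a+e$, and with it the point $a+e+w+\sigma(a+e,w)$. Hence
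$\sigma(a+e,w)=\sigma(a,w)$. The unstable leaves of a hyperbolic automorphism are dense
in $\T^d$, so $\sigma$ does not depend on $a$, and Lemma \ref{const} applies.

\vskip.1cm
{\bf (4)$\implies$(1) when $W^1,\dots,W^\ell$ have dense leaves.}
Given $a$ and $w$, put $x=h^{-1}(a)$ and $y=h^{-1}(a+w+\sigma(a,w))\in\w^{ss}(x)$. By the
definition of $\sigma$,
$$
b+w+\sigma(b,w)=h\circ\Hol_{x,y}\circ h^{-1}(b)\quad\text{for }b\in a+E^{ws}.
$$
So by (4) and (F3), $\sigma(\cdot,w)$ is $C^1$ along $W^{ws}$. Denote its derivative at
$a$ by $S(a,w):E^{ws}\to E^{ws}$.

If $y$ is close to $x$, take $\pi$ from (F3). Differentiating the last identity and the
relation $\pi\circ\Hol_{x,y}=\pi$, we get
$$
\Id+S(a,w)=R(y)R(x)^{-1},\quad\text{where }\
R(z)=D_zh|_{\E^{ws}}\circ(D_z\pi|_{\E^{ws}})^{-1}.
$$
By (4), (F1) and (F3), the map $R$ is $\alpha$-H\"older for some $\alpha>0$ and has
bounded inverse, with constants independent of $x$. Thus $\|S(a,w)\|\le C|x-y|^\alpha$.

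Now let $a$ and $w$ be arbitrary. The pair $(L^na,L^nw)$ corresponds to the points $f^nx$
and $f^ny$, which are $O(\mu^n)$ apart. Hence $\|S(L^na,L^nw)\|=O(\mu^{\alpha n})$. Let
$S_{ii}:E^i\to E^i$ be the $i$th diagonal block of $S$, and let $A_i=L|_{E^i}$.
Differentiating \eqref{equiv} gives
$$
S_{ii}(a,w)=A_i^{-n}\,S_{ii}(L^na,L^nw)\,A_i^n .
$$
All eigenvalues of $A_i$ have the same modulus, so $\|A_i^{-n}\|\,\|A_i^n\|$ grows at most
polynomially. Letting $n\to\infty$ we obtain $S_{ii}=0$. This means that the $E^i$
component of $\sigma(\cdot,w)$ is constant along $W^i$. Being continuous on $\T^d$, it is
constant by density of the leaves. This holds for every $i$, and Lemma \ref{const} again
yields (1). The proof of Theorem \ref{main} is complete. \qed

\end{document}
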